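# A short proof of the Gravina–Leoni Γ-expansion for the Robin approximation of a Dirichlet–Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravina and Leoni computed the second-order development by Γ-convergence of the Robin penalization of a planar Dirichlet–Neumann problem. We give a short proof under the same hypotheses. Testing the equation of a half-plane profile shows that a single comparison function is almost a critical point of the penalized energy. Since the energy is quadratic, this yields both higher-order Γ-limits, both compactness theorems, and the convergence rates with their exact constants.

## 1. Setting and known results

Let $\Omega\subset\mathbb R^2$ be a bounded, connected open set of class $C^{1,1}$. Its boundary consists of two disjoint nonempty open arcs $\Gamma_D,\Gamma_N$ and their common endpoints $p_1,p_2$. Let $D_R$ be the half-disc $\{0<r<R,\ 0<\theta<\pi\}\subset\mathbb R^2_+$.

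We assume that the boundary is flat near $p_1$ and $p_2$. Precisely, for some $0<\rho<\min\{1,|p_1-p_2|/2\}$, an isometry identifies $\Omega_i=\Omega\cap B_\rho(p_i)$ with $D_\rho$, and $\Gamma_D\cap B_\rho(p_i)$ with $(0,\rho)\times\{0\}$. We write $(r_i,\theta_i)$ for the resulting polar coordinates. The symbol $\int_a^b w$ denotes the integral of the trace of $w$ over $(a,b)\times\{0\}$.

Fix $f\in L^2(\Omega)$ and $g\in H^{3/2}(\partial\Omega)$. For $v\in H^1(\Omega)$ put
$$
F_\varepsilon(v)=\int_\Omega\Big(\frac12|\nabla v|^2+fv\Big)+\frac1{2\varepsilon}\int_{\Gamma_D}(v-g)^2 .
$$
Let $F_0(v)$ be the first integral when $v\in H^1(\Omega)$ and $v=g$ on $\Gamma_D$. Both functionals equal $+\infty$ elsewhere in $L^2(\Omega)$. For $\varepsilon\ge0$, the unique minimizer $u_\varepsilon$ of $F_\varepsilon$ is the weak solution of
$$
\Delta u_\varepsilon=f\ \text{ in }\Omega,\qquad \partial_\nu u_\varepsilon=0\ \text{ on }\Gamma_N,\qquad \varepsilon\partial_\nu u_\varepsilon+u_\varepsilon=g\ \text{ on }\Gamma_D .
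$$

Fix a smooth function $\varphi(r)$ equal to $1$ for $r\le\rho/2$ and to $0$ for $r\ge\rho$. The theorem is stated in terms of the classical decomposition [K, Gr]
$$
u_0=u_{\rm reg}+c_1S_1+c_2S_2,\qquad u_{\rm reg}\in H^2(\Omega),\qquad S_i=\varphi(r_i)\,r_i^{1/2}\sin(\theta_i/2),
\tag{1}
$$
where $c_1,c_2\in\mathbb R$. Put $h=\partial_\nu u_{\rm reg}\in H^{1/2}(\partial\Omega)$. Let $u_1\in H^1(\Omega)$ be the harmonic function with $u_1=-h$ on $\Gamma_D$ and $\partial_\nu u_1=0$ on $\Gamma_N$. Set
$$
\sigma=c_1^2+c_2^2,\qquad s(x)=\tfrac12x^{-1/2},\qquad s_1=s\,\mathbf 1_{(1,\infty)},
$$
and, on $\Gamma_D$,
$$
\psi_i=\varphi(r_i)s(r_i),\qquad \psi=\sum_i c_i\psi_i,\qquad \psi^\varepsilon=\sum_ic_i\psi_i\mathbf 1_{\{r_i>\varepsilon\}} .
$$

Let $H$ be the space of functions on $\mathbb R^2_+$ that belong to $H^1(D_R)$ for every $R$. For $w\in H$ and $c\in\mathbb R$ define
$$
J(w;c)=\int_{\mathbb R^2_+}|\nabla w|^2+\int_0^1(w^2-2csw)+\int_1^\infty(w-cs)^2 .
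$$
The constants in the expansion are
$$
A_i=\inf_{H}J(\,\cdot\,;c_i),\qquad B_i=\int_{\Gamma_D}\psi_ih,\qquad C_\varphi=\frac18\int_{\rho/2}^1\frac{1-\varphi(r)^2}{r}\,dr,
$$
$$
K_1=-\frac\sigma8,\qquad K_2=\sum_{i=1}^2\Big(\frac{A_i}2+B_ic_i+C_\varphi c_i^2\Big)-\frac12\int_{\Gamma_D}h^2 .
$$
The rescaled energies are
$$
F^{(1)}_\varepsilon=\frac{F_\varepsilon-F_0(u_0)}{\varepsilon|\log\varepsilon|},\qquad F^{(2)}_\varepsilon=|\log\varepsilon|\,\big(F^{(1)}_\varepsilon-K_1\big).
$$

**Theorem 1** (Gravina–Leoni [GL, Theorems 1.4–1.8]). *Let $\varepsilon\to0^+$ and $\varepsilon_n\to0^+$.*

**(a)** *For $k=1,2$, the functionals $F^{(k)}_\varepsilon$ Γ-converge in $L^2(\Omega)$ to the functional equal to $K_k$ at $u_0$ and to $+\infty$ elsewhere. Moreover,*
$$
F_\varepsilon(u_\varepsilon)=F_0(u_0)+K_1\,\varepsilon|\log\varepsilon|+K_2\,\varepsilon+o(\varepsilon).
$$

**(b)** *If $\sup_nF^{(1)}_{\varepsilon_n}(w_n)<\infty$, then along a subsequence*
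$$
\frac{w_n-u_0}{\sqrt{\varepsilon_n|\log\varepsilon_n|}}\qquad\text{and}\qquad\frac{w_n-u_0}{\varepsilon_n\sqrt{|\log\varepsilon_n|}}
$$
*converge weakly in $H^1(\Omega)$ and in $L^2(\Gamma_D)$, respectively.*

**(c)** *Suppose that $\sup_nF^{(2)}_{\varepsilon_n}(w_n)<\infty$. Write $w_n=u_0+\varepsilon_nu_1+\sqrt{\varepsilon_n}\,z_n$. In the coordinates of $\Omega_i$, let $W_{i,n}(y)=(\varphi z_n)(\varepsilon_ny)$, extended by zero to $\mathbb R^2_+$. Then, along a subsequence, $z_n$ converges weakly in $H^1(\Omega)$, and $z_n/\sqrt{\varepsilon_n}-\psi^{\varepsilon_n}$ converges weakly in $L^2(\Gamma_D)$. Furthermore, there are $W_i\in H$ with $J(W_i;c_i)<\infty$ such that*
$$
W_{i,n}\rightharpoonup W_i\ \text{ in every }H^1(D_R),\qquad \nabla W_{i,n}\rightharpoonup\nabla W_i\ \text{ in }L^2(\mathbb R^2_+),
$$
$$
W_{i,n}(x,0)-c_i\varphi(\varepsilon_nx)^2s_1(x)\rightharpoonup W_i(x,0)-c_is_1(x)\quad\text{in }L^2(0,\infty).
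\tag{2}
$$

**(d)** *We have $\|\nabla(u_\varepsilon-u_0)\|_{L^2(\Omega)}=O(\sqrt\varepsilon)$ and $\|u_\varepsilon-u_0\|_{L^2(\Gamma_D)}=O(\varepsilon\sqrt{|\log\varepsilon|})$.*

The arXiv version of [GL], whose numbering we follow, prints (2) without the factor $\varphi(\varepsilon_nx)^2$. Some cut-off is necessary when $c_i\neq0$, because $W_{i,n}$ has bounded support and $s_1\notin L^2(0,\infty)$. On each bounded interval the factor equals $1$ for large $n$.

**Previous work.** The rates in (d) are due to Costabel and Dauge [CD], who constructed a complete asymptotic expansion of $u_\varepsilon$ with corner layers. Parts (a)–(c) are due to [GL], and I know of no other proof of them.

When $\Gamma_N=\emptyset$, short variational proofs of the first-order expansion are available [O, BO]. In the quadratic case they rely on $\partial_\nu u_0\in L^2(\partial\Omega)$, which fails here unless $\sigma=0$.

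## 2. What is new

We derive all of Theorem 1 from one estimate. Let $U$ be the minimizer of $J=J(\,\cdot\,;1)$, constructed in Lemma 4, and let $U_\varepsilon=U(\cdot/\varepsilon)$. Define
$$
Z_\varepsilon=\begin{cases}c_i\,\varphi\, U_\varepsilon&\text{in }\Omega_i,\ i=1,2,\\0&\text{elsewhere in }\Omega,\end{cases}
\qquad v_\varepsilon=u_0+\varepsilon u_1+\sqrt\varepsilon\,Z_\varepsilon ,
$$
and the energy norm
$$
\|e\|_\varepsilon^2=\int_\Omega|\nabla e|^2+\frac1\varepsilon\int_{\Gamma_D}e^2 .
$$

**Theorem 2.** *There are numbers $\delta_\varepsilon\to0$ such that, for all $e\in H^1(\Omega)$,*
$$
\Big|F^{(2)}_\varepsilon\big(v_\varepsilon+\sqrt\varepsilon\,e\big)-K_2-\tfrac12\|e\|_\varepsilon^2\Big|\le\delta_\varepsilon\big(1+\|e\|_\varepsilon\big).
$$

The proof in [GL] first derives a scale-invariant trace inequality from the logarithmic Hardy inequality of [MOW]. It then gives six arguments: compactness, a lower bound and a recovery sequence, at each of the two orders. The second-order lower bound uses blow-up and weak lower semicontinuity.

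We keep only one of these six arguments, the energy computation for the second-order recovery sequence. The other five become consequences of identity (7) below. We need no Hardy inequality and no separate first-order analysis, and we extract no subsequence in proving (a) and (d). We also need no asymptotic expansion of $U$ at infinity, since finiteness of its energy suffices. As a by-product we obtain the exact constants in (d), which are not in [GL].

**Credit.** The function $v_\varepsilon$ is the second-order recovery sequence of [GL]. Lemmas 3 and 4 correspond to their Propositions 4.1 and 4.4 and Lemma 4.5. They are proved here in full, and the decay argument in Lemma 4 is theirs. Justifying an approximate solution by estimating its residual is a classical method in singular perturbation theory [L, CD]. Our argument uses the quadratic structure of the energy, whereas the method of [GL] was also intended for nonlinear problems.

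## 3. Two lemmas

From now on $0<\varepsilon<\rho/2$, and constants $C$ do not depend on $\varepsilon$. We use the dilation invariance of the planar Dirichlet integral, and two textbook facts about a bounded, connected Lipschitz domain $G\subset\mathbb R^2$ (see [N]).

- **(F)** Friedrichs' inequality: for a nonempty open arc $\gamma\subset\partial G$,
$$\|z\|_{H^1(G)}\le C\big(\|\nabla z\|_{L^2(G)}+\|z\|_{L^2(\gamma)}\big).$$
In particular, $\|z\|_{H^1(\Omega)}\le C\|z\|_\varepsilon$.

- **(T)** The trace map $H^1(G)\to L^3(\partial G)$ is bounded. Since $s\in L^{3/2}(0,1)$, it follows that $z\mapsto\int_0^1sz$ is continuous on $H^1(D_1)$, and $z\mapsto\int_{\Gamma_D}\psi_i z$ is continuous on $H^1(\Omega)$.

**Lemma 3.** *For every $z\in H^1(\Omega)$,*
$$
\int_\Omega(\nabla u_0\cdot\nabla z+fz)=\int_{\Gamma_D}(h-\psi)z .
$$

*Proof.* Since $|\nabla^2S_i|\le Cr_i^{-3/2}$, decomposition (1) gives $u_0\in W^{2,1}(\Omega)$. For $z\in C^\infty(\overline\Omega)$, the divergence theorem therefore shows that the left side equals $\int_{\partial\Omega}z\,\partial_\nu u_0$.

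The left side vanishes whenever $z=0$ on $\Gamma_D$, so $\partial_\nu u_0=0$ a.e. on $\Gamma_N$. On $\Gamma_D$ we have $\partial_\nu S_i=-r_i^{-1}\partial_{\theta_i}S_i=-\psi_i$, so $\partial_\nu u_0=h-\psi$. The formula extends to $H^1(\Omega)$ by density and (T). ∎

Let $Q=D_\rho\setminus\overline{D_{\rho/2}}$. This fixed half-annulus is the only place where $\nabla\varphi$ can be nonzero.

**Lemma 4.** *The functional $J$ has a unique minimizer $U\in H$, the value $J(U)$ is finite, and $A_i=c_i^2J(U)$. For every $\eta\in H$ with bounded support,*
$$
\int_{\mathbb R^2_+}\nabla U_\varepsilon\cdot\nabla\eta+\int_0^\infty\Big(\frac{U_\varepsilon}\varepsilon-\frac s{\sqrt\varepsilon}\Big)\eta=0 .
\tag{3}
$$
*Moreover,*
$$
\|U_\varepsilon\|_{H^1(Q)}\to0 .
\tag{4}
$$

*Proof.* Let $X$ consist of those $\eta\in H$ for which
$$
\|\eta\|_X^2=\int_{\mathbb R^2_+}|\nabla\eta|^2+\int_0^\infty\eta^2<\infty .
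$$
By (F), this norm controls every $H^1(D_R)$ norm, so $X$ is a Hilbert space.

The function $w_*=\frac12\min\{1,r^{-1/2}\}$ has finite Dirichlet integral, and its trace on $(1,\infty)$ is $s$. Hence $J$ is finite on $w_*+X$ and equals $+\infty$ elsewhere. For $\eta\in X$,
$$
J(w_*+\eta)=J(w_*)+2\Big(\int_{\mathbb R^2_+}\nabla w_*\cdot\nabla\eta+\int_0^1(w_*-s)\eta\Big)+\|\eta\|_X^2 .
$$
The linear term is continuous on $X$ by (T). The Riesz representation theorem gives a unique minimizer $U$, which satisfies
$$
\int_{\mathbb R^2_+}\nabla U\cdot\nabla\eta+\int_0^\infty(U-s)\eta=0\qquad(\eta\in X).
$$
Rescaling gives (3), because $s(x/\varepsilon)=\sqrt\varepsilon\,s(x)$. The formula for $A_i$ follows from $J(cw;c)=c^2J(w)$ for $c\ne0$, and from $\inf J(\,\cdot\,;0)=0$.

Finally,
$$
\int_Q|\nabla U_\varepsilon|^2\le\int_{\mathbb R^2_+\setminus D_{\rho/(2\varepsilon)}}|\nabla U|^2\to0
$$
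and
$$
\int_{\rho/2}^\rho U_\varepsilon^2=\varepsilon\int_{\rho/(2\varepsilon)}^{\rho/\varepsilon}U^2\le2\varepsilon\Big(\int_1^\infty(U-s)^2+\frac{\log2}4\Big)\to0 .
$$
So (4) follows from (F) on $Q$. ∎

## 4. Proof of Theorem 2

**Step 1: expansion of the energy.** Let $z\in H^1(\Omega)$ and $v=u_0+\varepsilon u_1+\sqrt\varepsilon z$. On $\Gamma_D$ we have $v-g=v-u_0=\varepsilon(z/\sqrt\varepsilon-h)$. Lemma 3 gives
$$
\frac{F_\varepsilon(v)-F_0(u_0)}\varepsilon=\frac12\int_\Omega|\nabla(z+\sqrt\varepsilon u_1)|^2+\int_{\Gamma_D}\Big[\frac12\Big(\frac z{\sqrt\varepsilon}-h\Big)^2+(h-\psi)\Big(\frac z{\sqrt\varepsilon}-h\Big)\Big].
$$
The terms containing $hz$ cancel. To obtain $F^{(2)}_\varepsilon(v)$ we add $\frac\sigma8|\log\varepsilon|$, which we rewrite using
$$
\int_{\Gamma_D}(\psi^\varepsilon)^2=\frac\sigma4\int_\varepsilon^1\frac{\varphi(r)^2}r\,dr=\frac\sigma4|\log\varepsilon|-2\sigma C_\varphi .
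\tag{5}
$$
The result is
$$
F^{(2)}_\varepsilon(v)=\frac12\int_\Omega|\nabla(z+\sqrt\varepsilon u_1)|^2+\frac12\int_{\Gamma_D}\Big(\frac{z^2}\varepsilon-\frac{2\psi z}{\sqrt\varepsilon}+(\psi^\varepsilon)^2\Big)+\kappa,
\tag{6}
$$
where
$$
\kappa=\sigma C_\varphi+\int_{\Gamma_D}\Big(\psi h-\frac{h^2}2\Big)=K_2-\frac\sigma2J(U).
$$
Taking $z=Z_\varepsilon+e$ in (6), we get
$$
F^{(2)}_\varepsilon(v_\varepsilon+\sqrt\varepsilon e)=F^{(2)}_\varepsilon(v_\varepsilon)+L_\varepsilon(e)+\tfrac12\|e\|^2_\varepsilon ,
$$
with
$$
L_\varepsilon(e)=\sqrt\varepsilon\int_\Omega\nabla u_1\cdot\nabla e+\int_\Omega\nabla Z_\varepsilon\cdot\nabla e+\int_{\Gamma_D}\Big(\frac{Z_\varepsilon}\varepsilon-\frac\psi{\sqrt\varepsilon}\Big)e .
$$
It remains to show that $|L_\varepsilon(e)|\le o(1)\|e\|_\varepsilon$ uniformly in $e$, and that $F^{(2)}_\varepsilon(v_\varepsilon)\to K_2$.

**Step 2: the linear term.** The last two integrands in $L_\varepsilon(e)$ vanish outside the two half-discs. In $\Omega_i$, use (3) with $\eta=\varphi e$, extended by zero. It converts the boundary integral into $-c_i\int_{\Omega_i}\nabla U_\varepsilon\cdot\nabla(\varphi e)$. Thus $\Omega_i$ contributes $c_i$ times
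$$
\int_{\Omega_i}\Big(\nabla(\varphi U_\varepsilon)\cdot\nabla e-\nabla U_\varepsilon\cdot\nabla(\varphi e)\Big)=\int_Q\nabla\varphi\cdot\big(U_\varepsilon\nabla e-e\nabla U_\varepsilon\big).
\tag{7}
$$
Everything near the singular point has cancelled. By Cauchy–Schwarz, (F) and (4),
$$
|L_\varepsilon(e)|\le C\big(\sqrt\varepsilon+\|U_\varepsilon\|_{H^1(Q)}\big)\|e\|_{H^1(\Omega)}\le o(1)\,\|e\|_\varepsilon .
$$

**Step 3: the constant term.** We evaluate (6) at $z=Z_\varepsilon$. The Dirichlet integral of $\varphi U_\varepsilon$ over $D_{\rho/2}$ equals that of $U$ over $D_{\rho/(2\varepsilon)}$. Its Dirichlet integral over $Q$ tends to $0$ by (4). Hence
$$
\int_\Omega|\nabla Z_\varepsilon|^2\to\sigma\int_{\mathbb R^2_+}|\nabla U|^2 ,
\tag{8}
$$
and adding $\sqrt\varepsilon u_1$ to $Z_\varepsilon$ does not change this limit.

Put $j=U^2-2sU+s_1^2$ on $(0,\infty)$. Then $j\in L^1(0,\infty)$ and $J(U)=\int_{\mathbb R^2_+}|\nabla U|^2+\int_0^\infty j$. The substitution $r_i=\varepsilon x$ and dominated convergence give
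$$
\int_{\Gamma_D}\Big(\frac{Z_\varepsilon^2}\varepsilon-\frac{2\psi Z_\varepsilon}{\sqrt\varepsilon}+(\psi^\varepsilon)^2\Big)=\sigma\int_0^\infty\varphi(\varepsilon x)^2j(x)\,dx\to\sigma\int_0^\infty j .
$$
Therefore $F^{(2)}_\varepsilon(v_\varepsilon)\to\frac\sigma2J(U)+\kappa=K_2$. ∎

## 5. Proof of Theorem 1

Put $\omega_1=\varepsilon|\log\varepsilon|$ and $\omega_2=\varepsilon$. Combine Theorem 2 with the inequality $\delta t\le\delta^2+t^2/4$ and the relation $F^{(1)}_\varepsilon=K_1+F^{(2)}_\varepsilon/|\log\varepsilon|$. For $k=1,2$ this gives
$$
F^{(k)}_\varepsilon(v_\varepsilon)\to K_k,\qquad F^{(k)}_\varepsilon(w)\ge K_k-o(1)+\frac{\|w-v_\varepsilon\|_\varepsilon^2}{4\omega_k}\quad\text{for all }w\in H^1(\Omega),
\tag{9}
$$
where the $o(1)$ does not depend on $w$. Since $F^{(1)}_\varepsilon(u_0)=0$, the choice $w=u_0$ yields
$$
\|v_\varepsilon-u_0\|^2_\varepsilon\le C\varepsilon|\log\varepsilon| .
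\tag{10}
$$
In particular, $v_\varepsilon\to u_0$ in $H^1(\Omega)$. Along a sequence we abbreviate $\varepsilon_n$ to $\varepsilon$.

**(a)** Let $w_n\to w$ in $L^2(\Omega)$. By (9), $\liminf F^{(k)}_\varepsilon(w_n)\ge K_k$. If $w\neq u_0$, then $\|w_n-v_\varepsilon\|_{L^2(\Omega)}$ has a positive limit, so (9) and (F) give $F^{(k)}_\varepsilon(w_n)\to+\infty$. At $u_0$, the functions $v_\varepsilon$ form a recovery sequence for both orders. This proves both Γ-limits.

Since $F^{(2)}_\varepsilon(u_\varepsilon)\le F^{(2)}_\varepsilon(v_\varepsilon)$, (9) also gives
$$
F^{(2)}_\varepsilon(u_\varepsilon)\to K_2,\qquad\|u_\varepsilon-v_\varepsilon\|_\varepsilon=o(\sqrt\varepsilon).
\tag{11}
$$
The first statement is the expansion of $F_\varepsilon(u_\varepsilon)$.

**(b)** By (9) and (10), $\|w_n-u_0\|_\varepsilon^2\le C\varepsilon|\log\varepsilon|$. So the two sequences are bounded in the Hilbert spaces $H^1(\Omega)$ and $L^2(\Gamma_D)$, and have weakly convergent subsequences.

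**(c)** By (9), $\|z_n-Z_\varepsilon\|_\varepsilon\le C$. Also,
$$
\int_{\Gamma_D}\Big(\frac{Z_\varepsilon}{\sqrt\varepsilon}-\psi^\varepsilon\Big)^2=\sigma\int_0^\infty\varphi(\varepsilon x)^2(U-s_1)^2\,dx\le C .
$$
Together with (8), these bounds give
$$
\|\nabla z_n\|_{L^2(\Omega)}+\big\|z_n/\sqrt\varepsilon-\psi^\varepsilon\big\|_{L^2(\Gamma_D)}\le C .
\tag{12}
$$
By (5), $\sqrt\varepsilon\,\psi^\varepsilon\to0$ in $L^2(\Gamma_D)$. Hence (12) and (F) bound $z_n$ in $H^1(\Omega)$. Changing variables,
$$
\int_{\mathbb R^2_+}|\nabla W_{i,n}|^2=\int_{\Omega_i}|\nabla(\varphi z_n)|^2\le C,
$$
$$
\int_0^\infty\big(W_{i,n}-c_i\varphi(\varepsilon x)^2s_1\big)^2dx=\int_0^\rho\varphi^2\Big(\frac{z_n}{\sqrt\varepsilon}-\psi^\varepsilon\Big)^2\le C .
$$
By (F), $W_{i,n}$ is then bounded in each $H^1(D_R)$.

Thus every sequence in (c) is bounded in the stated Hilbert space, and all of them converge weakly along a diagonal subsequence. Let $W_i\in H$ be the local weak limit of $W_{i,n}$. Gradients and traces are weakly continuous on each $H^1(D_R)$, which identifies the global limits as $\nabla W_i\in L^2(\mathbb R^2_+)$ and $W_i-c_is_1\in L^2(0,\infty)$. In particular, $J(W_i;c_i)<\infty$.

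**(d)** The gradient estimate follows from (8) and (11). The boundary estimate follows from (10) and (11). ∎

**Remark (order zero).** The remaining term of the development, $F_\varepsilon\xrightarrow{\Gamma}F_0$ [GL, Theorem 1.3], follows from monotonicity on a Lipschitz domain of any dimension. Each $F_\tau$ is lower semicontinuous on $L^2(\Omega)$, and $F_\tau\uparrow F_0$ as $\tau\downarrow0$. So $w_n\to w$ implies $\liminf F_{\varepsilon_n}(w_n)\ge\sup_{\tau>0} F_\tau(w)=F_0(w)$, and constant sequences are recovery sequences.

## 6. The exact constants

**Corollary 5.** *As $\varepsilon\to0^+$,*
$$
\|\nabla(u_\varepsilon-u_0)\|_{L^2(\Omega)}=\tfrac12\sqrt{\sigma\varepsilon}+o(\sqrt\varepsilon),\qquad
\|u_\varepsilon-u_0\|_{L^2(\Gamma_D)}=\tfrac12\,\varepsilon\sqrt{\sigma|\log\varepsilon|}+O(\varepsilon).
$$
*Thus each rate in Theorem 1(d) is attained exactly when $(c_1,c_2)\neq(0,0)$.*

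*Proof.* By (11), estimate (12) applies to the minimizers. So $(u_\varepsilon-u_0)/\varepsilon-\psi^\varepsilon$ is bounded in $L^2(\Gamma_D)$, and (5) gives the second formula.

By (8) and (11), $\varepsilon^{-1}\int_\Omega|\nabla(u_\varepsilon-u_0)|^2\to\sigma E$, where $E=\int_{\mathbb R^2_+}|\nabla U|^2$. For $\lambda>0$, a change of variables gives
$$
J\big(\sqrt\lambda\,U(\lambda\,\cdot)\big)=\lambda E+\int_0^\infty\big(U^2-2sU+s^2\mathbf 1_{(\lambda,\infty)}\big)=J(U)+(\lambda-1)E-\tfrac14\log\lambda .
$$
This is minimal at $\lambda=1$, so $E=\frac14$. ∎
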